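# Neutralino dark matter at low parity breaking scales in a left-right supersymmetric model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the supersymmetric left-right model with $B-L=0,\pm2$ triplets, the dark matter regions of the constrained MSSM were found to close when the parity breaking scale $v_R$ falls to about $10^{15}$ GeV. This was interpreted as a lower limit on $v_R$. We solve the one-loop RGEs including the triplet Yukawa coupling and the D-term that it induces. With the same universal boundary conditions, the mass relations of the stau co-annihilation, stop co-annihilation and focus point regions can be satisfied for every $v_R=v_{BL}$ between $10^{12}$ GeV and the GUT scale. The stau region reopens at a critical, perturbative value of the third generation triplet coupling, which we determine. The earlier limit is recovered when this coupling vanishes. A parity symmetric texture makes the large coupling compatible with neutrino data and with the bounds on lepton flavour violation. A limit on $v_R$ survives in terms of the selectron mass.

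## I. Introduction

Supersymmetric left-right (LR) models tie the seesaw scale to the breaking of a gauge symmetry. In the version of Aulakh et al. [1], known as the $\Omega$LR model, R-parity survives this breaking at tree level, so the lightest neutralino is a dark matter candidate. The breaking scale $v_R$ lies far beyond the reach of colliders, but it affects the running of the soft terms [2,3].

In the constrained MSSM (CMSSM), an acceptable relic density requires special mass relations. These define the stau co-annihilation [4], stop co-annihilation [5], focus point [6] and Higgs funnel regions. Esteves et al. [3] followed these regions numerically in the $\Omega$LR model, using two-loop RGEs. They found that the regions shrink and disappear as the intermediate scales are lowered, the stau region near $10^{15}$ GeV. They concluded that a spectrum in any of these regions would place $v_R$ not far below the GUT scale. Biggio et al. [7] showed that the stau region is lost in a similar way for general intermediate-scale matter without large Yukawa couplings.

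The $\Omega$LR model does contain a Yukawa coupling $f$ between leptons and heavy triplets. The stau analysis of [3] uses a low seesaw scale, and hence a small $f$, to suppress lepton flavour violation (LFV). The closest work with a large coupling is that of Drees and Kim [8]. They observed numerically, in an $SO(10)$ model, that the Majorana coupling lowers the stau mass. A related effect of the Dirac neutrino coupling was studied in [9]. Whether a perturbative $f$ can offset the LR running at every scale, without conflict with LFV, has to our knowledge not been settled.

We show that it can. For $10^{12}\text{ GeV}\le v_R=v_{BL}<m_{GUT}$ we find the following.

1. Stau–bino degeneracy is possible above a critical value $f_c(v_R)$ of the third generation coupling, even for $A_0=0$. One has $f_c<1.35$ throughout, and $f_c\le0.8$ at $10^{12}$, $10^{13}$, $10^{14}$ and $10^{15}$ GeV.
2. Neutrino data can be fitted with this coupling while LFV is negligible.
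3. The stop and focus point regions persist even for $f\to0$.
4. In the stau region, the selectron to bino mass ratio bounds $v_R$ for any value of the third generation coupling.

These are analytical one-loop results for the running masses. We identify each region by its mass relation and do not recompute the relic density.

Section II defines the model and the approximations. Section III derives the spectrum and the neutrino texture. Sections IV and V treat dark matter and the selectron mass, and Section VI concludes. Auxiliary estimates are proved in the appendix.

## II. Model

### 1. Step 1: The parity symmetric phase

Below $m_{GUT}=2\cdot10^{16}$ GeV the gauge group is $SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}$. Besides the matter doublets $Q,Q^c,L,L^c$ there are two bidoublets $\Phi_{1,2}$, the triplets $\Delta(1,3,1,2)$, $\bar\Delta(1,3,1,-2)$, $\Omega(1,3,1,0)$, and their parity partners. The superpotential is [1,2]

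$$
\mathcal W=Y_QQ\Phi Q^c+Y_LL\Phi L^c+fL\Delta L+f^*L^c\Delta^cL^c+\dots \tag{1}
$$

The dots stand for mass terms and for the couplings $a\,\Delta\Omega\bar\Delta$ and $\alpha_{12}\,\Omega\Phi_1\Phi_2$ with their partners. Parity makes $Y_Q$ and $Y_L$ Hermitian and equates the soft masses of left and right multiplets.

We use the boundary conditions of [3]: a common scalar mass $m_0$, a common real trilinear $A_0$, and gaugino masses $M_j\propto\alpha_j$.

### 2. Step 2: Breaking to the MSSM

The VEV $v_R$ of $\Omega^c$ breaks $SU(2)_R$, and the VEVs $v_{BL}$ of $\Delta^c,\bar\Delta^c$ break $B-L$. We take $v_{BL}=v_R$, the case for which [3] quotes its stau limit. We choose the bidoublet mixing angles such that $\sin(\theta_2-\theta_1)=1$. In a suitable basis the light doublets are then $H_u\subset\Phi_1$ and $H_d\subset\Phi_2$.

The reduction of rank generates a D-term [10,11]. Let $I=I_{3R}$ and $Z=(B-L)/2$, with couplings $g_R$ and $g_Z$, so that $Y=I+Z$. The field $\Delta^{c0}$ has $I=-Z=1$. Holomorphic terms are invariant under $\Delta^{c0}\to e^\omega\Delta^{c0}$, $\bar\Delta^{c0}\to e^{-\omega}\bar\Delta^{c0}$. Stationarity of the potential in $\omega$ therefore gives, up to $1/v_{BL}^2$ corrections,

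$$
(g_R^2+g_Z^2)\left(|\Delta^{c0}|^2-|\bar\Delta^{c0}|^2\right)=-\tfrac12\left(m^2_{\Delta^c}-m^2_{\bar\Delta^c}\right).
$$

Each light scalar is then shifted by

$$
\Delta m_i^2=-\tfrac12\left(m^2_{\Delta^c}-m^2_{\bar\Delta^c}\right)(I_i-sY_i),\qquad s=\frac{g_Z^2}{g_R^2+g_Z^2}=\frac35\,\frac{\alpha_1(v_R)}{\alpha_2(v_R)}. \tag{2}
$$

This shift vanishes for $f\to0$ and is absent from the matching conditions of [2]. We need it because a large $f$ splits the two triplet masses.

We make three approximations.

- We use one-loop RGEs and tree-level matching, with all heavy fields decoupled at $v_R$.
- Among the superpotential couplings, only the top coupling and $f_3\equiv f_{\tau\tau}$ are kept in the RGEs. This corresponds to moderate $\tan\beta$, to $a^2$ and $\alpha_{12}^2$ small compared with the gauge terms, and to the texture of Section III C.
- Masses are running masses at $m_{SUSY}=1$ TeV, without terms proportional to the electroweak VEVs. In particular, $\mu^2=-m^2_{H_u}$ and $m_A^2=m^2_{H_d}-m^2_{H_u}$.

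## III. Running couplings, spectrum and lepton flavour violation

### A. Gauge couplings

Let $x=\ln(m_{GUT}/Q)/2\pi$, where $Q$ is the renormalization scale. Denote the values of $x$ at $v_R$ and $m_{SUSY}$ by $\lambda$ and $T=4.874$. Our range of $v_R$ is $0<\lambda\le1.576$.

For $x>\lambda$ the inverse couplings $z_j=\alpha_j^{-1}$ are

$$
z_1=z+\tfrac{33}{5}x,\qquad z_2=z+x,\qquad z_3=z-3x. \tag{3}
$$

We take $z=25.5$, which reproduces the measured couplings, evolved to 1 TeV, within 3%. We also take $y_t(m_{SUSY})=0.85$.

For $x<\lambda$ the beta coefficients are $(b_{BL},b_2,b_3)=(24,8,-3)$, and the matching condition is $z_{BL}=\frac52z_1-\frac32z_2$ [3]. Thus $z_3$ is unchanged, $z_2=u_0+8x$ and $z_{BL}=w_0+24x$. Their values at the two ends of the LR phase are

$$
u_0=z-7\lambda,\quad u_1=z+\lambda,\qquad w_0=z-9\lambda,\quad w_1=z+15\lambda. \tag{4}
$$

**All masses are given in units of $M_1(m_{SUSY})$.** Then $M_j=z_S\alpha_j$ at every scale, with $z_S=z_1(T)=57.67$.

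A scalar with Casimir $C_j$ gains $4C_j\int\alpha_jM_j^2\,dx$. Per unit Casimir, the gains in the LR phase are

$$
k_2=\frac{z_S^2}{4}\left(u_0^{-2}-u_1^{-2}\right),\qquad k_{BL}=\frac{z_S^2}{12}\left(w_0^{-2}-w_1^{-2}\right). \tag{5}
$$

The total gauge contribution to a right slepton is

$$
c(\lambda)=c_Y+K_L,\qquad c_Y=\frac2{11}\left(\frac{z_S^2}{z_1(\lambda)^2}-1\right),\qquad K_L=\frac34k_2+\frac38k_{BL}. \tag{6}
$$

One finds $c(0)=0.748$ and $c'(0)=0.42$. Moreover,

$$
\frac{c''}{6z_S^2}=\frac{7.92}{z_1^4}+\frac3{16}\left(\frac{49}{u_0^4}-\frac1{u_1^4}\right)+\frac1{32}\left(\frac{81}{w_0^4}-\frac{225}{w_1^4}\right)>0,
$$

because $u_0\le z\le u_1,w_1$ and $147/16>3/16+225/32$. So $c$ is increasing and convex.

### B. Soft masses at low energy

Consider a cubic vertex with coupling $y$, and let $\eta=y^2/4\pi$. Write its contribution to the anomalous dimension of leg $i$ as $n_iy^2/16\pi^2$. Let $n$, $C_j$ and $X$ be the sums of $n_i$, $C_j^i$ and $m_i^2$ over the three legs. Apart from the hypercharge trace, which we include below, the RGEs are [12]

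$$
\begin{aligned}
\eta'&=\eta\Big(2\sum_jC_j\alpha_j-n\eta\Big),\qquad A'=-2\sum_jC_j\alpha_jM_j-n\eta A,\\
(m_i^2)'&=4\sum_jC^i_j\alpha_jM_j^2-n_i\eta\,(X+A^2).
\end{aligned} \tag{7}
$$

Three vertices occur:

| Vertex | Range of $x$ | Legs | $n_i$ | $C_j$ |
|---|---|---|---|---|
| $f$ | $[0,\lambda]$ | $L_3,L_3,\Delta$ | $6,6,2$ | $C_2=\frac72,\ C_{BL}=\frac94$ |
| $q$ | $[0,\lambda]$ | $Q_3,Q_3^c,\Phi_1$ | $2,2,3$ | $C_3=\frac83,\ C_2=3,\ C_{BL}=\frac1{12}$ |
| $t$ | $[\lambda,T]$ | $Q_3,t^c,H_u$ | $1,2,3$ | $C_3=\frac83,\ C_2=\frac32,\ C_1=\frac{13}{30}$ |

The $f$ vertex has an identical parity copy. Its normalization is $f_3(\nu\nu\Delta^0+\sqrt2\,\nu\tau\Delta^++\tau\tau\Delta^{++})$ up to signs, which agrees with the leading-log formulas of [3]. The $f$ and $q$ vertices share no field, so they run independently.

The solution of (7) is known [13]. We write it in a form suited to inequalities. With integrals starting at the beginning of the range, define

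$$
\ln E=2\sum_jC_j\!\int\!\alpha_j\,dx,\qquad h=2\sum_jC_j\!\int\!\alpha_jM_j\,dx,\qquad K=4\sum_jC_j\!\int\!\alpha_jM_j^2\,dx .
$$

Let $F=\int E\,dx$ over the whole range, and let $\langle\cdot\rangle$ be the average with weight $E/F$. The field on leg $i$ loses $(n_i/n)R$, where

$$
R=\rho\left(X_{in}+\langle K\rangle+\langle h^2\rangle-\langle h\rangle^2\right)+\rho(1-\rho)\left(A_{in}-\langle h\rangle\right)^2, \tag{8}
$$

$$
\rho=\frac{n\eta_{in}F}{1+n\eta_{in}F}=\frac{n\eta_{end}F}{E_{end}},\qquad A_{end}=(1-\rho)A_{in}+\rho\langle h\rangle-h_{end}. \tag{9}
$$

To verify this, put $N=1+n\eta_{in}\int E\,dx$ and $P=A_{in}+\int N'h\,dx$. Then $\eta=\eta_{in}E/N$ and $A=P/N-h$ solve the first two equations in (7). Equation (8) can be rewritten as

$$
NR=(N-1)X_{in}+A_{in}^2+\int N'(K+h^2)\,dx-P^2/N .
$$

Its derivative is $N'(X_{in}+K+A^2)$. This is equivalent to $R'=n\eta(X+A^2)$ with $X=X_{in}+K-R$, as required.

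We shall also use the Cauchy–Schwarz inequality

$$
h^2\le\tfrac12K\ln E. \tag{10}
$$

The $f$ and $q$ vertices start from $X_{in}=3m_0^2$ and $A_{in}=A_0$. The $t$ vertex starts from $X_{in}=3m_0^2+K_q(\lambda)-R_q$ and $A_{in}=A_q(\lambda)$, since the D-term cancels in $X$.

It remains to include the D-term and the hypercharge trace $S={\rm Tr}(Ym^2)$. The table gives $m^2_{\Delta^c}-m^2_{\bar\Delta^c}=-R_f/7$, so (2) equals $(I_i-sY_i)R_f/14$.

Above $v_R$ the $B-L$ trace vanishes by parity. At $v_R$, parity also cancels the sfermion part of $S$, except for the D-term. The MSSM fields have ${\rm Tr}(YI)=7$ and ${\rm Tr}\,Y^2=11$, so

$$
S(v_R)=-\tfrac37R_q+\tfrac1{14}(7-11s)R_f .
$$

Below $v_R$ one has $S\propto\alpha_1$, and $m_i^2$ is shifted by $-Y_i\,p\,S(v_R)$, where $p=(z_S-z_1(\lambda))/(11z_S)\le0.051$.

Let $K_i$ be the total gauge contribution to the field $i$. The spectrum at $m_{SUSY}$ is then

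$$
m_i^2=m_0^2+K_i-r_i+Y_i\,\delta_Y+\frac{R_f}{14}(I_i-\sigma Y_i), \tag{11}
$$

$$
\delta_Y=\frac37pR_q,\qquad \sigma=s+p(7-11s)=\frac7{11}-\frac{0.927+3.6\lambda}{z_S}\in[0.52,0.63]. \tag{12}
$$

The non-zero Yukawa terms are

$$
\begin{aligned}
r_{L_3}=r_{\tau^c}&=\tfrac37R_f, & r_{Q_3}&=\tfrac27R_q+\tfrac16R_t, & r_{b^c}&=\tfrac27R_q,\\
r_{t^c}&=\tfrac27R_q+\tfrac13R_t, & r_{H_u}&=\tfrac37R_q+\tfrac12R_t .
\end{aligned}
$$

The appendix establishes the bounds

$$
0.52\le\rho_t\le0.65,\qquad \rho_q\le0.24,\qquad 0\le\delta_Y^0\le0.1, \tag{13}
$$

where $\delta_Y^0$ is the value of $\delta_Y$ at $m_0=A_0=0$.

### C. Neutrino masses and lepton flavour violation

A coupling $f_3\sim1$ gives one right-handed neutrino a mass $M_{N_3}\sim v_R$. A generic fit to neutrino data then needs large flavour violating Dirac couplings. These are constrained by ${\rm Br}(\mu\to e\gamma)<1.5\cdot10^{-13}$ [14]. We avoid them by decoupling this neutrino from the seesaw, as in models with two right-handed neutrinos [15]. The additional requirement here is that $Y_\nu$ be Hermitian.

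Oscillation data allow one massless neutrino, in either ordering. Work in the basis where $Y_e$ is diagonal. For a mass matrix of rank two, the determinant of the $e\mu$ block $\hat m$ is proportional to the square of the $\tau$ component of the massless state. This component is non-zero, so $\hat m$ is invertible, and for some two-component vector $\xi$

$$
m_\nu=\begin{pmatrix}\mathbb 1\\ \xi^T\end{pmatrix}\hat m\begin{pmatrix}\mathbb 1&\xi\end{pmatrix}. \tag{14}
$$

Choose the Dirac coupling and the Majorana matrix $M_N\propto f^*v_{BL}$ as

$$
Y_\nu=\epsilon\begin{pmatrix}\mathbb 1&\xi^*\\ \xi^T&0\end{pmatrix},\qquad
M_N=\begin{pmatrix}-\epsilon^2\langle H_u\rangle^2\,\hat m^{-1}&0\\0&M_{N_3}\end{pmatrix}. \tag{15}
$$

Then $Y_\nu$ is Hermitian and $M_N$ is symmetric, as the model requires. The seesaw matrix $-\langle H_u\rangle^2Y_\nu M_N^{-1}Y_\nu^T$ equals (14), up to a negligible term of order $\epsilon^2\langle H_u\rangle^2/M_{N_3}$. Flavour conserving running only rescales $\hat m$ and $\xi$, and can be absorbed in their choice.

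At $\epsilon=0$, electron number and muon number are exact symmetries of the superpotential and of the soft terms, for any $f_3$. All rates for $l_i\to l_j\gamma$ therefore vanish at least as fast as $\epsilon^2$, to every loop order. For example, $\epsilon=10^{-4}$ gives $Y_\nu Y_\nu^\dagger\sim10^{-8}$, while the two lighter right-handed neutrinos still have masses of order $10^7$ GeV. Neutrino data and LFV thus leave $f_3$ free.

## IV. Dark matter

Below the seesaw scales the theory is the MSSM, so the relic density depends on the low energy spectrum in the usual way [4–6]. We show that each relevant mass ratio can be varied continuously through its required value.

### 1. Stau co-annihilation

Equation (11) gives

$$
m^2_{\tilde\tau_R}=m_0^2+c(\lambda)+\delta_Y-\kappa R_f,\qquad \kappa=\frac{11+2\sigma}{28}\in[0.43,0.438]. \tag{16}
$$

For $f_3=0$, the condition $m_{\tilde\tau_R}=1$ requires $c\le1$. From (6) this means $\lambda\le0.434$, or

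$$
v_R\gtrsim1.3\cdot10^{15}\text{ GeV}\qquad(f_3=0). \tag{17}
$$

This agrees with the value of roughly $10^{15}$ GeV found at two loops in [3].

Now allow $f_3\ne0$, and set $A_0=0$. In terms of the averages of the $f$ vertex, define

$$
G(\rho)=\kappa\left[\rho\,\langle K_f+h_f^2\rangle-\rho^2\langle h_f\rangle^2\right]. \tag{18}
$$

Our main result is the following.

> For $0<\lambda\le1.576$, let $\rho_c=0$ if $c+\delta_Y^0\le1$. Otherwise let $\rho_c$ be the smaller root of $G(\rho)=c+\delta_Y^0-1$. Then $\rho_c<3/4$. For $\rho_f\le3/4$, a value $m_0\ge0$ with $m_{\tilde\tau_R}=M_1$ exists if and only if $\rho_f\ge\rho_c$. Equivalently, the coupling at the GUT scale must satisfy
> $$f_3^2\ \ge\ f_c^2=\frac{2\pi}{7F_f}\,\frac{\rho_c}{1-\rho_c}. \tag{19}$$
> The critical coupling obeys $f_c<1.35$ over the whole range.

To derive this, insert (8) into (16):

$$
m^2_{\tilde\tau_R}=\left(1-3\kappa\rho_f+\tfrac97p\rho_q\right)m_0^2+c+\delta_Y^0-G(\rho_f). \tag{20}
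$$

The coefficient of $m_0^2$ is positive for $\rho_f\le3/4$. A solution therefore exists exactly when $G(\rho_f)\ge c+\delta_Y^0-1$.

Next, $E_f=(z_2/u_0)^{7/8}(z_{BL}/w_0)^{3/16}$, so $\ln E_f\le0.83$. By (10), $\langle K_f\rangle>\langle h_f\rangle^2$. Hence $G$ is strictly increasing on $[0,1]$, which gives the equivalence.

It remains to show that the root exists and is small enough. From (18), $G(\rho)\ge\frac37\rho\langle K_f\rangle$. Both $K_f$ and the weight $E_f$ increase with $x$. By Chebyshev's integral inequality, $\langle K_f\rangle$ is at least the unweighted mean of $K_f$, which is

$$
\bar K=z_S^2\,\lambda\left(\frac7{u_0^2u_1}+\frac9{2w_0^2w_1}\right). \tag{21}
$$

Also $z_{BL}/w_0\ge z_2/u_0$, so $E_f\ge z_2/u_0$ and

$$
F_f\ge\bar F=\lambda\,\frac{u_0+u_1}{2u_0}. \tag{22}
$$

Since $\delta_Y^0\le0.1$, we have $\rho_c=0$ for $c\le0.9$. Otherwise

$$
\rho_c\le\bar\rho=\frac{7(c-0.9)}{3\bar K},\qquad f_c^2\le\bar f^2=\frac{2\pi}{7\bar F}\,\frac{\bar\rho}{1-\bar\rho}, \tag{23}
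$$

provided $\bar\rho<1$. These elementary functions are evaluated in Table I.

**Table I.** Upper bounds on the critical coupling. The last column is the lower bound (28) on the selectron mass.

| $v_R$ [GeV] | $\lambda$ | $c$ | $\bar K$ | $\bar F$ | $\bar\rho$ | $f_c\le$ | $m_{\tilde e_R}/M_1\ge$ |
|---|---|---|---|---|---|---|---|
| $10^{15}$ | 0.477 | 1.034 | 1.356 | 0.518 | 0.231 | 0.73 | 1.01 |
| $10^{14}$ | 0.843 | 1.423 | 2.972 | 0.988 | 0.410 | 0.80 | 1.18 |
| $10^{13}$ | 1.210 | 2.065 | 5.578 | 1.553 | 0.487 | 0.75 | 1.42 |
| $10^{12}$ | 1.576 | 3.185 | 10.23 | 2.263 | 0.521 | 0.66 | 1.76 |

The intermediate scales are covered by monotonicity. The functions $\bar K/\lambda$ and $\bar F$ increase with $\lambda$. So does $(c-0.9)/\lambda$, because $c$ is convex and $c(0)<0.9$. On each interval we may therefore bound (23) by taking $(c-0.9)/\lambda$ at the upper end and the other two functions at the lower end.

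- On the three intervals between the rows of Table I, this gives $\bar\rho\le0.51,\ 0.64,\ 0.74$ and $\bar f\le1.345,\ 1.27,\ 1.27$.
- For $0.25\le\lambda\le0.477$, use $\bar K/\lambda\ge11.5\,z_S^2/z^3$ and $\bar F\ge0.25$. This gives $\bar\rho\le0.29$ and $\bar f\le1.21$.
- For $\lambda\le0.25$ one has $c<0.88$, so $\rho_c=0$.

This completes the derivation. The associated loop parameter $14f_3^2/16\pi^2$ is below $0.06$ for $f_3\le0.8$, and about $0.16$ for $f_3=1.35$.

The stau must also be the lightest sfermion, and the electroweak symmetry must break. The appendix checks this at $\rho_f=\rho_c$ for every $v_R$ in our range, and finds

$$
\mu^2>1.2,\qquad m_A^2>0,\qquad m^2_{L_3}-m^2_{\tilde\tau_R}>0.6,\qquad m^2_{\tilde q}>3\ \text{ for all squarks}. \tag{24}
$$

The inequalities are strict, so they also hold nearby, where the stau is slightly heavier than the bino. The co-annihilation region thus extends three orders of magnitude below the limit (17).

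The cancellation does not depend on the details of the heavy spectrum. The Casimirs imply $K_f(x)\ge\frac{14}3K_L(x)$, where $K_L(x)$ is the gauge contribution to $L$ accumulated up to $x$. If $\alpha_2$ and $\alpha_{BL}$ decrease towards low energies, $K_L(x)$ is concave, and so $\langle K_L\rangle\ge K_L(\lambda)/2$. Therefore

$$
\tfrac37R_f\ge\rho_f\,K_L(\lambda). \tag{25}
$$

For any additional parity symmetric matter without large Yukawa couplings, $f_3$ removes at least the fraction $\rho_f$ of the stau mass squared generated by the LR gauginos.

### 2. Stop co-annihilation

Take $f_3=0$ and any $m_0^2\ge0.26$. At $A_0=0$ one has $m^2_{t^c}>3$, as shown in the appendix.

Now let $A_0\to-\infty$. By (8), $R_q$ grows like $\rho_q(1-\rho_q)A_0^2$, and the appendix shows that $R_t$ stays positive. Equation (11) then gives $m^2_{t^c}\to-\infty$. Hence, for every $v_R$, some $A_0<0$ gives $m_{t^c}=M_1$. At that point all other sfermions are heavier, $m_A^2>0$ and $\mu^2>19$; see the appendix.

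The stop–neutralino splitting does grow when $v_R$ is lowered at fixed CMSSM parameters, as illustrated in [3]. In our approximation it can always be closed again by changing $A_0$. We have not examined the stability of the electroweak vacuum at these large trilinear couplings.

### 3. Focus point

This region arises when the coefficient $c_H$ of $m_0^2$ in $m^2_{H_u}$ is positive, so that increasing $m_0$ reduces $\mu$. From (8) and (11),

$$
c_H=1-\tfrac97\rho_q-\tfrac32\rho_t(1-\rho_q)+\tfrac9{14}p\rho_q+\tfrac3{28}(1-\sigma)\rho_f .
$$

Compare this with the CMSSM at the same $y_t(m_{SUSY})$. Let $\rho_I$ and $\rho_0$ be the CMSSM values of $\rho$ for the top vertex on $[0,\lambda]$ and on $[0,T]$. Then $1-\rho_0=(1-\rho_I)(1-\rho_t)$, and

$$
c_H^{CMSSM}=1-\tfrac32\rho_0=1-\tfrac32\rho_t-\tfrac32\rho_I(1-\rho_t).
$$

On $[0,\lambda]$ the LR coupling $\alpha_2$ is at least as large as the MSSM couplings $\alpha_2$ and $\alpha_1$. The table of Section III B then shows that $E_q'/E_q$ exceeds its CMSSM counterpart. The two theories have the same $\eta$ at $x=\lambda$. The second form of $\rho$ in (9) therefore gives

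$$
\rho_q\le\tfrac76\rho_I. \tag{26}
$$

Substituting $\rho_I\ge\frac67\rho_q$, we obtain

$$
c_H\ \ge\ c_H^{CMSSM}+\tfrac3{14}\rho_q\rho_t+\tfrac9{14}p\rho_q+\tfrac3{28}(1-\sigma)\rho_f. \tag{27}
$$

At one loop, the LR phase can only increase $c_H$. This comparison does not use the numerical value of $y_t$.

For our inputs $\rho_0<0.65$, so $c_H>0$ for all $v_R$. Take $f_3=A_0=0$. The appendix gives $\mu^2>1.2$ at $m_0=0$, and shows that all sfermion masses increase with $m_0$. Raising $m_0$ then takes $\mu$ continuously through $M_1$ and down to zero.

Equation (27) is consistent with the shift of this region to larger $M_{1/2}$ seen in [3], but it gives no end point in $v_R$. Since $c_H^{CMSSM}$ is only a few per cent, this statement is more sensitive to two-loop terms than the previous two. Reference [3] also found a marked dependence of this region on $\theta_2-\theta_1$, which we have fixed.

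## V. Selectron masses at colliders

The coupling $f_3$ splits the right sleptons by $m^2_{\tilde e_R}-m^2_{\tilde\tau_R}=\frac37R_f$. In the stau co-annihilation region, (16) fixes $R_f$. For $c\ge1$ this gives

$$
\frac{m^2_{\tilde e_R}}{M_1^2}-1=\frac{12}{11+2\sigma}\left(m_0^2+c+\delta_Y-1\right)\ \ge\ 0.97\,\big(c(\lambda)-1\big). \tag{28}
$$

Here we used $\delta_Y\ge0$, which follows from (8). The inequality holds for all $m_0$, $A_0$ and $f_3$.

Since $c$ is increasing, (28) replaces (17) as the lower limit on $v_R$. For example, a co-annihilating stau together with $m_{\tilde e_R}<1.18\,M_1$ implies $v_R>10^{14}$ GeV. At $v_R=10^{12}$ GeV, the selectron and smuon must be at least 76% heavier than the stau.

The same splitting fixes the D-term in (11), since $R_f/14=(m^2_{\tilde e_R}-m^2_{\tilde\tau_R})/6$. A measurement of the splitting would therefore predict the D-term shifts of all other scalars.

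## VI. Conclusions

We have solved the one-loop running of the soft terms in the $\Omega$LR model with a large triplet coupling and its D-term. The lower limit $v_R\gtrsim10^{15}$ GeV from stau co-annihilation is the $f_3=0$ case of the criterion (19). A perturbative $f_3$ restores this region at every scale down to $10^{12}$ GeV, with universal soft terms and $A_0=0$. The texture (15) removes the constraint from LFV. The stop and focus point mass relations can be met over the same range. A spectrum in one of these three regions therefore does not by itself place $v_R$ near the GUT scale, although the selectron mass can do so through (28).

We have not treated the Higgs funnel, which requires the bottom and tau Yukawa couplings, or the case $v_{BL}<v_R$. Two-loop and threshold corrections will shift the values in Table I, most strongly at the lowest scales. A comparison with the Higgs mass and with present dark matter and collider searches, such as that made for the MSSM in [16], requires a numerical study.

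## Appendix: Bounds on the spectrum

**Top coupling.** In the CMSSM,

$$
E=(z/z_3)^{16/9}(z_2/z)^3(z_1/z)^{13/99}.
$$

This function is convex, since $(\ln E)''=16/z_3^2-3/z_2^2-5.72/z_1^2>0$. It takes the following values:

| $x$ | 0 | 1.576 | 2.401 | 3.225 | 4.050 | 4.874 |
|---|---|---|---|---|---|---|
| $E$ | 1 | 1.803 | 2.518 | 3.616 | 5.402 | 8.556 |

For a convex function, the midpoint and trapezoidal rules are lower and upper bounds. They give

$$
13.0\le\int_{1.576}^TE\,dx\le13.8,\qquad \int_0^{1.576}E\,dx\le2.21 .
$$

With $6\eta(T)/E(T)=0.0403$, equation (9) yields $0.52\le\rho_t\le\rho_0<0.65$ and $\rho_I\le0.201$. Then (26) gives $\rho_q\le0.24$.

The integrals of the $q$ vertex are largest at $\lambda=1.576$, where $K_q=13.30$, $h_q=2.335$ and $\ln E_q=0.845$. At $m_0=A_0=0$ we thus have $R_q\le\rho_q\langle K_q+h_q^2\rangle\le4.51$, and so $\delta_Y^0\le0.1$. This proves (13).

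**Gluino terms.** The gluino parts of $K$ and $h$, accumulated from $x=0$, are

$$
K_3=\tfrac{16}9z_S^2\left(z_3^{-2}-z^{-2}\right),\qquad h_3=\tfrac{16}9z_S\left(z_3^{-1}-z^{-1}\right).
$$

One has $K_3(\lambda)\le4.62$ and $K_3(T)=40.9$.

The weight of the $t$ vertex, extended by zero to $x<\lambda$, is $z_3^{-16/9}$ times a non-decreasing function. By Chebyshev's inequality, its averages of $K_3$ and $h_3$ exceed those taken with the weight $z_3^{-16/9}$ on $[0,T]$. The latter are elementary power integrals, equal to $17.08$ and $2.62$. Hence

$$
\langle K_3\rangle\ge17.0,\qquad \langle h_3\rangle\ge2.6. \tag{A1}
$$

**Sign of $R_t$.** Let $A_0\le0$ and $B=(A_0-\langle h_q\rangle)^2$. By (10), $h_q^2\le0.43K_q$. Since $1.43\rho_q<1$, equation (8) shows that the $t$ vertex starts from $X_{in}\ge-\rho_q(1-\rho_q)B$. By (9), it also starts from $A_{in}\le-(1-\rho_q)\sqrt B$. Therefore

$$
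R_t\ge\rho_t\langle K_t\rangle+\rho_t(1-\rho_q)B\left[(1-\rho_t)(1-\rho_q)-\rho_q\right]\ge0.52\,(17.0-4.62)>6. \tag{A2}
$$

The bracket is positive because $0.35\cdot0.76>0.24$.

It follows from (11) that $t^c$ is the lightest squark at all the points considered in Section IV. Indeed, hypercharge running lowers the other squarks relative to $t^c$ by at most $\frac5{12}c_Y<0.32$. The D-term lowers them by at most $0.01$. Both are smaller than $R_t/6$.

**Stau points.** Set $A_0=0$ and $\rho_f=\rho_c$. There are two cases:

- If $\rho_c>0$, then $m_0=0$ and $R_f=(c+\delta_Y^0-1)/\kappa\le5.4$.
- If $\rho_c=0$, then $R_f=0$ and $m_0^2\le0.26$.

For $f_3=0$, the smallest coefficient of $m_0^2$ among the sfermions is that of $t^c$. It equals $(1-\rho_t)(1-\rho_q)+(1-6p)\rho_q/7$, which is positive. Also $c_H\le1-\frac32\rho_t\le0.22$.

*Higgs doublets.* These gain $K_\Phi=\frac32k_2$ above $v_R$. Below $v_R$ they gain

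$$
K_H=\tfrac32z_S^2\left(u_1^{-2}-z_2(T)^{-2}\right)+\tfrac14c_Y .
$$

In $m^2_{H_u}$, the net coefficient of $R_q$ is $-\frac37+\frac3{14}p+\frac12\rho_t<0$, so this term may be dropped in an upper bound. We also have

$$
K_q(\lambda)+\langle K_t\rangle\ge2K_\Phi+\langle K_3\rangle,\qquad |A_q(\lambda)|+\langle h_t\rangle\ge0.76\,\langle h_3\rangle .
$$

Using (13) and (A1), we obtain

$$
m^2_{H_u}\le0.48K_\Phi+K_H-0.26\cdot17.0-\tfrac12(0.65)(0.35)(0.76\cdot2.6)^2+0.10 .
$$

The last term bounds the D-term in the first case and $c_Hm_0^2$ in the second. The function $0.48K_\Phi+K_H$ is convex in $\lambda$, with end point values $2.45$ and $3.51$. Hence $m^2_{H_u}<-1.2$. Since $m^2_{H_d}\ge K_H-0.2>1$, it follows that $m_A^2>0$.

*Left sleptons.* The first term of $K_H$ is at least $1.39$, so

$$
m^2_{L_3}-m^2_{\tilde\tau_R}=K_H-c_Y-\tfrac32\delta_Y+\tfrac1{28}(3\sigma-1)R_f\ge1.39-0.57-0.16>0.6 .
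$$

The sleptons of the first two generations are heavier than those of the third by $\frac37R_f\ge0$.

*Stop.* It suffices to take $m_0=0$. The terms of (8) that contain $h$ or $A_{in}$ form the variance of a variable that equals $A_{in}$ with probability $1-\rho$, and is otherwise distributed as $h$. They are therefore at most one quarter of its squared range.

For the $t$ vertex this range is at most

$$
h_q(\lambda)+h_t(T)\le5.41+1.42+1.26<8.1 .
$$

The three terms come from the gluino, the LR electroweak gauginos and the MSSM electroweak gauginos. Similarly, $K_q(\lambda)+K_t(T)\le46.2+3k_2$. Thus $R_t\le46.5+1.95\,k_2$.

With $K_{t^c}\ge20.4+\frac34k_2$, equation (11) gives

$$
m^2_{t^c}\ge20.4-\tfrac27(4.51)-\tfrac13(46.5)-0.07-0.06>3 .
$$

The last two terms bound the hypercharge shift and the D-term. This proves (24).

**Stop points.** Let $f_3=0$, $m_0^2\ge0.26$, $A_0<0$ and $m^2_{t^c}=1$. By (11),

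$$
\tfrac27R_q+\tfrac13R_t+\tfrac23\delta_Y=m_0^2+K_{t^c}-1,\qquad 20.4\le K_{t^c}\le23 .
$$

Together with (A2), this implies $\delta_Y\le\frac32p\,(m_0^2+23)\le0.077m_0^2+1.8$.

The right sleptons have $m^2\ge m_0^2+c>1$. The left sleptons and $H_d$ gain at least the CMSSM wino contribution of $2.26$. They therefore have $m^2\ge m_0^2+2.26-\delta_Y/2>1$.

Finally, we eliminate $R_q$ and $R_t$ from $m^2_{H_u}$ and use $K_\Phi+K_H\le6.8$:

$$
m^2_{H_u}=-\tfrac12m_0^2+K_\Phi+K_H-\tfrac32\left(K_{t^c}-1\right)+\tfrac32\delta_Y<-19 .
$$

Hence $\mu^2>19$ and $m_A^2>0$.
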